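\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Me}{M^{\mathrm{erg}}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Eig}{Eig}

\begin{document}
\title[Bounded mean complexity and strong mixing]{Bounded mean complexity, uniform discrete spectrum and strong mixing}
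\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Li, Thouvenot, Xu and Ye proved that an invariant measure has bounded complexity with respect to the mean metrics $\bar d_n$ if and only if it has discrete spectrum. We extend this to a characterization of bounded complexity for every forward invariant family of probability measures, and in particular of bounded topological complexity.

We then determine the invariant measures of systems with bounded topological complexity. The ergodic measures form a compact set, they have countably many eigenvalues in total, and each eigenvalue occurs on an open set of them. Conversely, every such family of infinite eigenvalue groups is realized by a minimal binary subshift, which can be taken strongly mixing of all orders, or with any group of continuous eigenvalues common to the family. This answers two questions of the above authors.
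\end{abstract}

\maketitle

\section{Introduction}
A topological dynamical system (t.d.s.) $(X,T)$ will always consist of a compact metric space $(X,d)$ and a continuous map $T\colon X\to X$. We write $M(X,T)$ for the space of invariant Borel probability measures with the weak$^*$ topology, and $\Me(X,T)$ for the set of ergodic ones.

Discrete spectrum can be detected by counting orbits. Ferenczi \cite{Fer} showed that an ergodic system has discrete spectrum exactly when its names can be covered, up to a set of small measure, by boundedly many Hamming balls. Yu \cite{Yu} removed the ergodicity assumption, and Vershik, Zatitskiy and Petrov \cite{VZP} gave a version for admissible metrics. For a t.d.s., Huang, Wang and Ye \cite{HWY} proved that discrete spectrum implies bounded measure complexity with respect to the mean metrics. The converse is the main theorem of Huang, Li, Thouvenot, Xu and Ye \cite[Theorem 4.7]{HLTXY}. It has since been extended to amenable groups \cite{YZZ} and to single partitions \cite{LYZ}. All these results concern one invariant measure at a time.

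\medskip
To describe our setting, put
\[\bar d_n(x,y)=\frac1n\sum_{i=0}^{n-1}d(T^ix,T^iy),\qquad B_{\bar d_n}(x,\ep)=\{y\in X\colon \bar d_n(x,y)<\ep\}.\]
A non-empty set $\M$ of Borel probability measures on $X$ has \emph{bounded complexity} with respect to $\{\bar d_n\}$ if for every $\ep>0$ there is $C$ such that, for each $n\in\N$, some $F\subset X$ with $\#(F)\le C$ satisfies
\[\mu\Bigl(\bigcup_{x\in F}B_{\bar d_n}(x,\ep)\Bigr)>1-\ep\quad\text{for all }\mu\in\M.\]
For $\M=\{\mu\}$ this is the notion of \cite{HWY,HLTXY}. If $\M$ is the set of all Dirac measures, the balls have to cover $X$, and we say that $(X,T)$ has \emph{bounded topological complexity}. Only the metrics $\bar d_n$ are used in this paper, so we often omit them from the terminology.

In \cite{HLTXY}, bounded topological complexity was characterized for the Bowen metrics and for the max-mean metrics. For $\bar d_n$ no characterization was found, and distal examples showed that the property does not imply mean equicontinuity. Two questions were left open. The first \cite[Question 1]{HLTXY} asks whether a non-trivial minimal system with bounded topological complexity can be strongly mixing. The closest result we know is the weakly mixing example of Huang and Xu \cite{HX}. The second \cite[Remark B.2]{HLTXY} asks whether a measure of bounded complexity on a minimal system can have uncountably many non-isomorphic ergodic components. Cyr and Kra had given an example with two \cite[Appendix B]{HLTXY}.

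\medskip
We first characterize bounded complexity for every $\M$ with $T_*\M\subset\M$ (see Theorem~\ref{thm:char}). It holds if and only if the Fourier transforms of the orbit segments of length $n$ are concentrated on a bounded set of frequencies common to all of $\M$, and if and only if a positive proportion of the times up to $\ep n$ are almost periods for $\bar d_n$. For one invariant measure this is the main theorem of \cite{HLTXY}. For the Dirac measures it is the missing topological characterization (see Corollary~\ref{cor:top}).

Next we classify the invariant measures. Under bounded topological complexity the set $\Me(X,T)$ is compact, only countably many eigenvalues occur, and each of them occurs on an open subset of $\Me(X,T)$ (see Theorem~\ref{thm:nec}). There are no further restrictions. Any such family of infinite eigenvalue groups comes from a minimal subshift of $\{0,1\}^\Z$ with bounded topological complexity. Its group of continuous eigenvalues can be any subgroup common to the family, and it can be made strongly mixing of all orders (see Theorem~\ref{thm:real}). Thus both questions have affirmative answers (see Corollaries~\ref{cor:erg} and~\ref{cor:unc}). In particular, a non-atomic ergodic system has discrete spectrum if and only if it has a strictly ergodic, strongly mixing model with bounded \emph{topological} complexity. For non-ergodic systems an extra condition is needed, and we determine it (see Theorem~\ref{thm:model}).

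Strictly ergodic strongly mixing models go back to Lehrer \cite{Leh}, and minimal models for whole families of measures to Downarowicz \cite{Dow} and to Kornfeld and Ormes \cite{KO}. Those theorems give no bound on the topological complexity. From \cite{Dow} we borrow the idea of writing words along sparse markers and passing to a limit of codes. What has to be added is a control of the resulting words at all lengths.

\medskip
Section 2 fixes the notation. The characterization is proved in Section 3, and the invariant measures are studied in Section 4. The subshift is constructed in the Appendix.

\section{Preliminaries}

\subsection{General notions}
Let $\Sc$ be the unit circle, $\Sc_n\subset\Sc$ the group of $n$-th roots of unity, and $\D$ the closed unit disc. The group generated by $F\subset\Sc$ is denoted by $\langle F\rangle$. A t.d.s.\ is \emph{strictly ergodic} if it is minimal and uniquely ergodic. It is \emph{strongly mixing of all orders} if for all non-empty open sets $U_1,\dots,U_r$ there is $N$ such that $\bigcap_iT^{-t_i}U_i\ne\emptyset$ whenever $t_1\ge0$ and $t_{i+1}-t_i\ge N$ for all $i$. The case $r=2$ is \emph{strong mixing}. These are topological notions.

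If $d'$ is another compatible metric and $\beta>0$, then $d'\le\beta+Ld$ for some $L$. So bounded complexity does not depend on the metric.

\subsection{Subshifts}
On $\{0,1\}^\Z$ we use the shift $T$ and the metric $d(x,y)=\sum_t2^{-|t|}|x_t-y_t|$. Then
\begin{equation}\label{eq:ham}
n\,\bar d_n(x,y)\le3\,\#\{0\le t<n\colon x_t\ne y_t\}+4.
\end{equation}
For a word $u$ of length $|u|$, let $[u]=\{x\colon x_{[0,|u|)}=u\}$. Intervals are intervals of integers, and $\dist(I,J)=\min\{|s-t|\colon s\in I,\ t\in J\}$.

\subsection{Discrete spectrum}
Let $\mu\in M(X,T)$. Its set of eigenvalues is denoted by $\Eig(\mu)$, and $\mu$ has \emph{discrete spectrum} if the eigenfunctions span $L^2(\mu)$. The spectral measure $\sigma_{f,\mu}$ of $f$ is the positive measure on $\Sc$ with
\[\int\lambda^j\dd\sigma_{f,\mu}(\lambda)=\int (f\circ T^j)\,\bar f\dd\mu\qquad(j\ge0).\]
For $\lambda\in\Sc$ put $A_n^\lambda f=\frac1n\sum_{i=0}^{n-1}\lambda^{-i}f\circ T^i$. By the mean ergodic theorem, $\sigma_{f,\mu}(\{\lambda\})$ is the squared norm of the projection of $f$ to the eigenspace of $\lambda$. Hence $\mu$ has discrete spectrum if and only if $\sigma_{f,\mu}$ is purely atomic for all $f\in C(X)$, and $\mu$ is ergodic if and only if $\sigma_{f,\mu}(\{1\})=|\int f\dd\mu|^2$ for all $f\in C(X)$.

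By the Halmos--von Neumann theorem, an ergodic system with discrete spectrum is determined up to isomorphism by its countable group of eigenvalues. This group is infinite exactly when the measure is non-atomic.

\subsection{Borel maps}
A map between standard Borel spaces with analytic graph is Borel. An injective Borel map between such spaces has a Borel image and a Borel inverse. See \cite[\S14 and \S15]{Kec}.

\section{Families of measures with bounded complexity}
In this section we prove the characterization announced in the introduction.

\begin{thm}\label{thm:char}
Let $(X,T)$ be a t.d.s.\ and let $\M$ be a non-empty set of Borel probability measures on $X$ with $T_*\M\subset\M$. The following are equivalent.
\begin{enumerate}
\item $\M$ has bounded complexity with respect to $\{\bar d_n\}$.
\item For every $f\in C(X)$ and $\ep>0$ there is $C$ such that, for each $n\in\N$, some $\Omega\subset\Sc_n$ with $\#(\Omega)\le C$ satisfies
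\[\sum_{\omega\in\Sc_n\setminus\Omega}\int|A_n^\omega f|^2\dd\mu\le\ep\quad\text{for all }\mu\in\M.\]
\item For every $\ep>0$ there is $c>0$ such that, for each $n\in\N$, at least $cn$ integers $j\in[0,\ep n]$ satisfy
\[\int\bar d_n(x,T^jx)\dd\mu(x)\le\ep\quad\text{for all }\mu\in\M.\]
\end{enumerate}
If $\M\subset M(X,T)$, they are also equivalent to uniform discrete spectrum:
\begin{enumerate}
\item[(4)] For every $f\in C(X)$ and $\ep>0$ there is a finite set $\Omega\subset\Sc$ such that $\sigma_{f,\mu}(\Sc\setminus\Omega)\le\ep$ for all $\mu\in\M$.
\end{enumerate}
\end{thm}

\begin{proof}
Give $\mathbb C^{\Z/n\Z}$ the norm $\|w\|^2=\frac1n\sum_i|w(i)|^2$, and let $(\tau w)(i)=w(i+1)$. The vectors $\chi_\omega(i)=\omega^i$, $\omega\in\Sc_n$, form an orthonormal basis, and $\tau\chi_\omega=\omega\chi_\omega$. Let $P_\Omega$ be the orthogonal projection to the span of $\{\chi_\omega\colon\omega\in\Omega\}$. For a map $u\colon X\to\mathbb C^{\Z/n\Z}$ put
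\[\|u\|_\M=\sup_{\mu\in\M}\Bigl(\int\|u(x)\|^2\dd\mu(x)\Bigr)^{1/2}.\]
This is a seminorm, and $\|u\circ T\|_\M\le\|u\|_\M$.

It suffices to consider $f\in C(X)$ with $|f|\le1$. Let $v(x)=v_f(x)=(f(T^ix))_{0\le i<n}$. Then $\langle v(x),\chi_\omega\rangle=A_n^\omega f(x)$, so the inequality in (2) says that $\|v-P_\Omega v\|_\M^2\le\ep$. For $0\le j\le n$, the vectors $\tau^jv(x)$ and $v(T^jx)$ agree except in the last $j$ coordinates. Hence
\begin{equation}\label{eq:cyc}
\|\tau^jv(x)-v(T^jx)\|\le2\sqrt{j/n}.
\end{equation}
By uniform continuity, for each $\beta>0$ there is $L$, independent of $n$, with
\begin{equation}\label{eq:up}
\|v(x)-v(y)\|^2\le\beta+L\,\bar d_n(x,y).
\end{equation}
Conversely, for each $\beta>0$ there are $L$ and $f_1,\dots,f_m\in C(X)$ with $|f_a|\le1$, independent of $n$, such that
\begin{equation}\label{eq:down}
\bar d_n(x,y)\le\beta+L\sum_{a=1}^m\|v_{f_a}(x)-v_{f_a}(y)\|^2.
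\end{equation}
Indeed, for $n=1$ one can take the normalized distance functions to the points of a $\beta/4$-dense set, and the general case follows by averaging.

\medskip
(1) $\Rightarrow$ (2) Let $0<\beta<1$. By (1) and \eqref{eq:up} there is $C$ such that, for each $n$, some subspace $V_0$ of dimension at most $C$ satisfies
\[\int\dist(v(x),V_0)^2\dd\mu(x)\le\beta^2\quad\text{for all }\mu\in\M.\]
Namely, take the span of the vectors $v(x)$ at the centres of sufficiently small balls. Put $b=\lceil\beta^2n\rceil$ and $V=\sum_{0\le a<n/b}\tau^{ab}V_0$. Then $\dim V\le C\lceil\beta^{-2}\rceil$. Let $Q$ be the orthogonal projection to $V^\perp$. If $0\le j<n$ and $j=ab+r$ with $0\le r<b$, then by \eqref{eq:cyc}
\[\|Q\tau^jv(x)\|\le\dist(\tau^rv(x),V_0)\le2\beta+\dist(v(T^rx),V_0).\]
Thus $\|Q\tau^jv\|_\M\le3\beta$. Expanding in the basis $(\chi_\omega)$ gives
\[\frac1n\sum_{j=0}^{n-1}\|Q\tau^jv(x)\|^2=\sum_{\omega\in\Sc_n}|A_n^\omega f(x)|^2\,\|Q\chi_\omega\|^2.\]
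So $\Omega=\{\omega\colon\|Q\chi_\omega\|^2<1/2\}$ satisfies $\|v-P_\Omega v\|_\M^2\le18\beta^2$. Since $\sum_\omega(1-\|Q\chi_\omega\|^2)=\dim V$, we have $\#(\Omega)\le2C\lceil\beta^{-2}\rceil$.

\medskip
(2) $\Rightarrow$ (1) Take $L$ and $f_1,\dots,f_m$ from \eqref{eq:down} with $\beta=\ep/2$, and choose $\kappa>0$ with $9Lm\kappa^2<\ep/2$. By (2) and Chebyshev's inequality there is $C$ such that, for each $n$ and a suitable $\Omega$ with $\#(\Omega)\le C$, the set
\[X'=\{x\colon\|v_{f_a}(x)-P_\Omega v_{f_a}(x)\|\le\kappa\text{ for }1\le a\le m\}\]
has measure greater than $1-\ep$ for all $\mu\in\M$. Each $P_\Omega v_{f_a}$ takes values in the unit ball of a space of dimension at most $C$. So $X'$ splits into parts on which each $P_\Omega v_{f_a}$ varies by at most $\kappa$, and the number of parts is bounded in terms of $C$, $m$ and $\kappa$. By \eqref{eq:down}, every part has $\bar d_n$-diameter less than $\ep$.

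\medskip
(2) $\Rightarrow$ (3) Take $L$ and $f_1,\dots,f_m$ from \eqref{eq:down} with $\beta=\ep/2$, and let $0<\kappa<1$. By (2) there is $C$ such that, for each $n$, some $\Omega$ with $\#(\Omega)\le C$ satisfies $\|v_{f_a}-P_\Omega v_{f_a}\|_\M\le\kappa$ for all $a$. Put
\begin{equation}\label{eq:bohr}
J=\{j\in[0,\kappa^2n]\colon|\omega^j-1|\le\kappa\text{ for all }\omega\in\Omega\}.
\end{equation}
Divide $\Sc$ into $\lceil2\pi/\kappa\rceil$ equal arcs. The pigeonhole principle gives at least $\kappa^2\lceil2\pi/\kappa\rceil^{-C}n$ integers $j\in[0,\kappa^2n]$ such that the arc containing $\omega^j$ is independent of $j$, for each $\omega\in\Omega$. Subtracting the least of them, we get the same lower bound for $\#(J)$. For $j\in J$ we have $\|\tau^jv_{f_a}-v_{f_a}\|_\M\le3\kappa$, and hence $\|v_{f_a}\circ T^j-v_{f_a}\|_\M\le5\kappa$ by \eqref{eq:cyc}. If $\kappa$ is small enough, (3) follows from \eqref{eq:down}.

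\medskip
(3) $\Rightarrow$ (2) This is the large spectrum argument familiar from Bogolyubov's lemma, see \cite[Chapter 4]{TV}. Let $\beta>0$. By (3), \eqref{eq:cyc} and \eqref{eq:up} there is $c>0$ such that, for each $n$, some $J\subset[0,n)$ with $\#(J)\ge cn$ satisfies $\|\tau^jv-v\|_\M\le\beta$ for all $j\in J$. The average $\bar\tau=\frac1{\#(J)}\sum_{j\in J}\tau^j$ multiplies $\chi_\omega$ by $b_\omega=\frac1{\#(J)}\sum_{j\in J}\omega^j$. By Parseval's identity, $\sum_\omega|b_\omega|^2=n/\#(J)\le1/c$. So $\Omega=\{\omega\colon|b_\omega|>1/2\}$ has at most $4/c$ elements, and
\[\|v-P_\Omega v\|_\M\le2\|v-\bar\tau v\|_\M\le2\beta.\]

\medskip
From now on let $\M\subset M(X,T)$.

(2) $\Rightarrow$ (4) For $\mu\in\M$ put $\sigma_n=\sum_{\omega\in\Sc_n}(\int|A_n^\omega f|^2\dd\mu)\,\delta_\omega$. For fixed $j\ge0$, \eqref{eq:cyc} and invariance give
\[\int\lambda^j\dd\sigma_n=\int\langle\tau^jv,v\rangle\dd\mu\longrightarrow\int(f\circ T^j)\bar f\dd\mu\qquad(n\to\infty).\]
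Thus $\sigma_n\to\sigma_{f,\mu}$. Let $\Omega_n$ be the sets given by (2), which we may assume non-empty. A subsequence converges in the Hausdorff metric to a finite set $\Omega$, independent of $\mu$. For $\delta>0$, the open set $\{\lambda\colon\dist(\lambda,\Omega)>\delta\}$ eventually misses $\Omega_n$ along this subsequence. So its $\sigma_{f,\mu}$-measure is at most $\ep$. Now let $\delta\to0$.

\medskip
(4) $\Rightarrow$ (3) Take $f_1,\dots,f_m$ as in the proof of (2) $\Rightarrow$ (3). Choose a finite $\Omega$ with $\sigma_{f_a,\mu}(\Sc\setminus\Omega)\le\kappa^2$ for all $a$ and all $\mu\in\M$, and define $J$ by \eqref{eq:bohr}. For $j\in J$,
\[\int\|v_{f_a}\circ T^j-v_{f_a}\|^2\dd\mu=\int|\lambda^j-1|^2\dd\sigma_{f_a,\mu}\le5\kappa^2,\]
and we conclude as before.
\end{proof}

For $\M=\{\mu\}$, condition (4) is discrete spectrum, so the theorem contains \cite[Proposition 4.5 and Theorem 4.7]{HLTXY}. For the Dirac measures it reads as follows.

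\begin{cor}\label{cor:top}
For a t.d.s.\ $(X,T)$ the following are equivalent.
\begin{enumerate}
\item $(X,T)$ has bounded topological complexity with respect to $\{\bar d_n\}$.
\item For every $f\in C(X)$ and $\ep>0$ there are sets $\Omega_n\subset\Sc_n$ of bounded cardinality such that $\sum_{\omega\in\Sc_n\setminus\Omega_n}|A_n^\omega f(x)|^2\le\ep$ for all $n\in\N$ and $x\in X$.
\item For every $\ep>0$,
\[\inf_{n\in\N}\frac1n\#\Bigl\{0\le j\le\ep n\colon\sup_{x\in X}\bar d_n(x,T^jx)\le\ep\Bigr\}>0.\]
\end{enumerate}
\end{cor}

\begin{rem}
Uniform discrete spectrum of $M(X,T)$ does not imply bounded topological complexity. Let $X$ be the orbit closure of the one-sided sequence $0\,1\,0^21^20^31^3\cdots$. Its invariant measures live on two fixed points, so condition (4) of Theorem~\ref{thm:char} holds with $\Omega=\{1\}$. On the other hand, for each fixed $i$ there are words of length $n$ in $X$ that agree, outside $o(n)$ places, with a square wave having $2^i$ periods. For different $i$ these words differ in $n/2+o(n)$ places.
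\end{rem}

\section{Invariant measures of systems with bounded topological complexity}

\subsection{Necessary conditions}
Let $E$ be a non-empty compact metric space. We call a family $(\Lambda_e)_{e\in E}$ of subgroups of $\Sc$ a \emph{spectral family} if $\bigcup_e\Lambda_e$ is countable and the set $U_\lambda=\{e\in E\colon\lambda\in\Lambda_e\}$ is open for every $\lambda\in\Sc$.

\begin{thm}\label{thm:nec}
Let $(X,T)$ have bounded topological complexity with respect to $\{\bar d_n\}$. Then every invariant measure has discrete spectrum, $\Me(X,T)$ is compact, and $(\Eig(\mu))_{\mu\in\Me(X,T)}$ is a spectral family.

If moreover $X$ is infinite and minimal, then all these groups are infinite and contain the group of continuous eigenvalues.
\end{thm}

\begin{proof}
The set $\M=M(X,T)$ has bounded complexity, so it satisfies condition (4) of Theorem~\ref{thm:char}. Apply this to a countable dense set of functions. We see that every invariant measure has discrete spectrum, and that all eigenvalues lie in one countable set.

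Fix $f\in C(X)$ and $\lambda\in\Sc$. We have
\[\int|A_n^\lambda f|^2\dd\mu=\int\Bigl|\frac1n\sum_{i=0}^{n-1}(\zeta/\lambda)^i\Bigr|^2\dd\sigma_{f,\mu}(\zeta).\]
The integrand on the right lies in $[0,1]$ and tends pointwise to the indicator of $\{\lambda\}$. By (4), the integral tends to $\sigma_{f,\mu}(\{\lambda\})$ uniformly in $\mu$. The left side is continuous in $\mu$. Hence $\mu\mapsto\sigma_{f,\mu}(\{\lambda\})$ is continuous on $M(X,T)$.

It follows that the equations $\sigma_{f,\mu}(\{1\})=|\int f\dd\mu|^2$, which characterize ergodicity, define a closed set. It also follows that
\[\{\mu\colon\lambda\in\Eig(\mu)\}=\bigcup_{f\in C(X)}\{\mu\colon\sigma_{f,\mu}(\{\lambda\})>0\}\]
is open. Finally, on an infinite minimal system the invariant measures are non-atomic and have full support. This gives the last assertion.
\end{proof}

\subsection{Realization of spectral families}\label{sec:K}
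Let $(\Lambda_e)_{e\in E}$ be a spectral family. We first realize it by an isometry, using the description of non-ergodic discrete spectrum by families of group rotations (compare \cite{Kwi,Ede}).

Put $\Lambda=\langle\bigcup_e\Lambda_e\rangle$. Let $G$ be the compact dual of the discrete group $\Lambda$, with Haar measure $m$. The character $\theta(\lambda)=\lambda$ generates a dense subgroup of $G$. For $\lambda\in\Lambda$ choose a continuous $h_\lambda\colon E\to[0,1]$ which is positive exactly on $U_\lambda$, with $h_\lambda\equiv1$ if $U_\lambda=E$. Define
\[[e,g]=\bigl(e,(h_\lambda(e)g(\lambda))_{\lambda\in\Lambda}\bigr)\in E\times\D^\Lambda,\qquad K=\{[e,g]\colon e\in E,\ g\in G\},\]
and $S[e,g]=[e,\theta g]$. Thus $S$ multiplies the coordinate $z_\lambda$ of $z\in K$ by $\lambda$. The space $K$ is compact, and $S$ is an isometry for the usual product metric $\rho$.

Note that $[e,g]=[e,g']$ if and only if $g=g'$ on $\Lambda_e$. So the fibre $K_e$ over $e$ is the minimal rotation on the dual of $\Lambda_e$. Its unique invariant measure $m_e$ is the image of $m$ under $g\mapsto[e,g]$, and $\Eig(m_e)=\Lambda_e$. The map $e\mapsto m_e$ is a homeomorphism from $E$ onto $\Me(K,S)$. As an isometry has bounded topological complexity, the first part of Theorem~\ref{thm:nec} cannot be improved. The next theorem shows the same for the second part. Its proof occupies the Appendix.

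\begin{thm}\label{thm:real}
Let $(\Lambda_e)_{e\in E}$ be a spectral family of infinite groups, and let $\Gamma$ be a subgroup of $\bigcap_e\Lambda_e$. There are a minimal subshift $X\subset\{0,1\}^\Z$ and a Borel map $\phi\colon K\to\{0,1\}^\Z$ with $\phi\circ S=T\circ\phi$ such that:
\begin{enumerate}
\item $(X,T)$ has bounded topological complexity with respect to $\{\bar d_n\}$;
\item $\phi_*$ is an affine homeomorphism from $M(K,S)$ onto $M(X,T)$, and $\phi$ is an isomorphism from $(K,\nu,S)$ to $(X,\phi_*\nu,T)$ for every $\nu\in M(K,S)$;
\item the group of continuous eigenvalues of $(X,T)$ is $\Gamma$;
\item if $\Gamma=\{1\}$, then $(X,T)$ is strongly mixing of all orders.
\end{enumerate}
In particular, $e\mapsto\mu_e=\phi_*m_e$ is a homeomorphism from $E$ onto $\Me(X,T)$, and $\Eig(\mu_e)=\Lambda_e$.
\end{thm}

Taking all $\Lambda_e$ equal, we see that the simplices of invariant measures of minimal systems with bounded topological complexity are exactly the metrizable Bauer simplices. The case of a one-point space $E$ answers \cite[Question 1]{HLTXY}.

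\begin{cor}\label{cor:erg}
An ergodic invertible system on a non-atomic standard probability space has discrete spectrum if and only if it is isomorphic to a strictly ergodic binary subshift which is strongly mixing of all orders and has bounded topological complexity with respect to $\{\bar d_n\}$.
\end{cor}

\begin{proof}
Combine Theorems~\ref{thm:nec} and~\ref{thm:real} with the Halmos--von Neumann theorem.
\end{proof}

The next corollary answers the question in \cite[Remark B.2]{HLTXY}. Its spectral family is adapted from the non-minimal example in \cite[Remark 4.9]{HLTXY}.

\begin{cor}\label{cor:unc}
There is a minimal strongly mixing subshift with bounded topological complexity whose ergodic measures are pairwise non-isomorphic and form a Cantor set. It carries a measure of bounded complexity whose ergodic decomposition is non-atomic.
\end{cor}

\begin{proof}
Let $\alpha_0,\alpha_1,\ldots\in\Sc$ be multiplicatively independent. For $e\in E=\{0,1\}^\N$, let $\Lambda_e$ be generated by $\alpha_0$ and those $\alpha_i$ with $e_i=1$. These groups are distinct and form a spectral family. Apply Theorem~\ref{thm:real} with $\Gamma=\{1\}$, and integrate $\mu_e$ against the Bernoulli measure on $E$.
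\end{proof}

\subsection{Minimal models of non-ergodic systems}

\begin{thm}\label{thm:model}
For an invertible measure preserving system $(Y,\nu,R)$ on a standard probability space, the following are equivalent.
\begin{enumerate}
\item It is isomorphic to an invariant measure on an infinite minimal t.d.s.\ with bounded topological complexity.
\item It is isomorphic to an invariant measure on an infinite minimal binary subshift which has bounded topological complexity and is strongly mixing of all orders.
\item It has discrete spectrum, and for every $n$ there is a finite set $F_n\subset\Sc$ of elements of order greater than $n$ (possibly infinite) such that almost every ergodic component has an eigenvalue in $F_n$.
\end{enumerate}
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (1) is trivial.

(1) $\Rightarrow$ (3) By Theorem~\ref{thm:nec}, the open sets $U_\lambda$ with $\lambda$ of order greater than $n$ cover the compact space of ergodic measures. Take a finite subcover.

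(3) $\Rightarrow$ (2) Choose eigenfunctions $f_i$, with eigenvalues $\lambda_i$, which generate the $\sigma$-algebra. Replacing $f_i$ by $f_i/(1+|f_i|)$, we may assume that $Y=\D^\N$ and $R(y_i)=(\lambda_iy_i)$. Let $\Lambda=\langle\lambda_i\colon i\in\N\rangle$. Its dual $G$ acts on $Y$ by $g\cdot y=(g(\lambda_i)y_i)$. Put $\Lambda(y)=\langle\lambda_i\colon y_i\ne0\rangle$. The stabilizer of $y$ is the annihilator of $\Lambda(y)$. The ergodic components are the Haar measures on the orbits $G\cdot y$, and their eigenvalue groups are the groups $\Lambda(y)$.

Let $\mathcal S$ be the set of subgroups of $\Lambda$ which meet every $F_n$. It is closed in $\{0,1\}^\Lambda$, and its members are infinite. By (3), the invariant Borel set $Y_0=\{y\colon\Lambda(y)\in\mathcal S\}$ has full measure. Put $E=Y\times\mathcal S$ and $\Lambda_{(y,L)}=L$. This is a spectral family. Let $(K,S)$ be the associated system.

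The map $y\mapsto G\cdot y$ is continuous in the Hausdorff metric. So the selection theorem of Kuratowski and Ryll-Nardzewski \cite[\S12]{Kec} gives a Borel map $s\colon Y\to Y$, constant on $G$-orbits, with $s(y)\in G\cdot y$. For $y\in Y_0$ define
\[\Psi(y)=[(s(y),\Lambda(y)),g],\quad\text{where }y=g\cdot s(y).\]
Here $y$ determines $g$ exactly on $\Lambda(y)$, so $\Psi$ is well defined and injective. It has analytic graph, and $\Psi\circ R=S\circ\Psi$. Thus $(Y,\nu,R)$ is isomorphic to $(K,\Psi_*\nu,S)$, and Theorem~\ref{thm:real} applies.
\end{proof}

\begin{rem}
Aperiodicity cannot replace the last condition in (3). The disjoint union of the $p$-adic odometers over all primes $p$, with positive weights, is aperiodic and has discrete spectrum. But each $\lambda\ne1$ is an eigenvalue of at most one component. So this system has no minimal model with bounded topological complexity.
\end{rem}

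\appendix
\section{The construction of the system in Theorem~\ref{thm:real}}
We keep the notation of Section~\ref{sec:K} and assume that all $\Lambda_e$ are infinite. Then $S$ has no periodic points. Put $o_e=[e,1]$.

The idea is the following. We build words $w_k$ and write them along very sparse marker times of $(K,S)$, which gives codes $\phi_q$ of $K$. Each $w_k$ consists mainly of a piece of such a code, together with a few extra copies of an earlier word at prescribed places. The extra copies produce mixing. The words are kept so far apart that every subword is close to a concatenation of only \emph{three} pieces of $\phi_q(K)$ (Proposition~\ref{prop:three}). This single estimate gives minimality and bounded complexity, and rules out additional invariant measures.

\subsection{Small boundaries and markers}
Let $\A$ be the family of Borel sets $A\subset K$ with $m_e(\partial A)=0$ for all $e\in E$. It is an $S$-invariant algebra, and the boundaries of its members are null for all invariant measures. The first lemma says that $(K,S)$ has the small boundary property of \cite{LW}.

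\begin{lem}\label{lem:sbp}
The open sets in $\A$ form a basis of $K$.
\end{lem}

\begin{proof}
For $0<\ep<1$ let $\mathcal O_\ep$ be the set of real $f\in C(K)$ with $m_e(\{f=0\})<\ep$ for all $e$. We show that $\mathcal O_\ep$ is open and dense. By Baire's theorem, the functions $f$ with $\{f>0\}\in\A$ are then dense among the real continuous functions, which proves the lemma.

Suppose that $f_i\to f$ uniformly, $e_i\to e$ and $m_{e_i}(\{f_i=0\})\ge\ep$. Then $m_e(\{|f|\le\delta\})\ge\ep$ for every $\delta>0$, so $f\notin\mathcal O_\ep$. Thus $\mathcal O_\ep$ is open.

By the Stone--Weierstrass theorem, it remains to approximate a real $f\in C(K)$ of the form $f[e,g]=\sum_{\lambda\in F}a_\lambda(e)g(\lambda)$ with $F\subset\Lambda$ finite. Let $n_0$ be the order of the torsion subgroup of $\langle F\rangle$. For a prime $p$, let $\zeta_p\in\Sc$ have as its order the least power of $p$ exceeding $2n_0/\ep$. An infinite subgroup of $\Sc$ contains an element of infinite order or some $\zeta_p$. By compactness, there is a finite set $F'\subset\Lambda$ of such elements with $E=\bigcup_{\lambda\in F'}U_\lambda$. Let $\alpha_1,\dots,\alpha_r$ be its elements of infinite order. Replacing them successively by powers only enlarges the sets $U_{\alpha_i}$. So we may assume that, modulo roots of unity, $\alpha_i$ differs from the elements of $F$ and from $\alpha_j^{\pm1}$ for $j\ne i$.

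For $\delta>0$ put $f'(z)=f(z)+\delta\sum_{\lambda\in F'}\operatorname{Re}z_\lambda$. We claim that $f'\in\mathcal O_\ep$. Fix $e\in E$.

Suppose first that $e\in U_{\alpha_i}$ for some $i$. Let $G^0$ be the annihilator of the torsion subgroup of $\Lambda$, which is connected. On each coset of $G^0$, the function $g\mapsto f'[e,g]$ is a trigonometric polynomial with a non-zero coefficient at the class of $\alpha_i$. It factors through a non-zero real analytic function on a torus, so its zero set is null. Hence $m_e(\{f'=0\})=0$.

Otherwise all $h_{\alpha_i}(e)$ vanish, and $e\in U_{\zeta_p}$ for some $\zeta_p\in F'$. Let $\Lambda'$ be generated by $F$ and the other $\zeta_{p'}\in F'$. The $p$-primary part of $\Lambda'$ has order at most $n_0$, so $\zeta_p$ has order $Q>2/\ep$ modulo $\Lambda'$. On each coset of the annihilator of $\Lambda'$, we have $f'[e,g]=\mathrm{const}+\delta h_{\zeta_p}(e)\operatorname{Re}g(\zeta_p)$, and $g(\zeta_p)$ is uniformly distributed on $Q$ points of $\Sc$. At most two of them have a given real part. Hence $m_e(\{f'=0\})\le2/Q<\ep$.
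\end{proof}

\begin{lem}\label{lem:mean}
For $A\in\A$ and $\ep>0$ there are $\delta,c>0$ such that $\rho(z,z')<\delta$ implies
\[\#\{0\le t<n\colon\mathbf 1_A(S^tz)\ne\mathbf 1_A(S^tz')\}\le\ep n+c\quad\text{for all }n.\]
\end{lem}

\begin{proof}
Otherwise there are $z_i,z_i'$ with $\rho(z_i,z_i')\to0$ and $n_i\to\infty$ for which the count exceeds $\ep n_i$. Let $\nu\in M(K,S)$ be a limit point of $\frac1{n_i}\sum_{0\le t<n_i}\delta_{S^tz_i}$. As $S$ is an isometry, for each $\delta>0$ the closed set of points within distance $\delta$ of both $A$ and $K\setminus A$ has $\nu$-measure at least $\ep$. Then $\nu(\partial A)\ge\ep$, a contradiction.
\end{proof}

For $D\subset K$ write $D(z)=\{t\in\Z\colon S^tz\in D\}$. We need a variant of Krieger's marker lemma \cite{Kri} in which the markers also separate points.

\begin{lem}\label{lem:mark}
Let $O\subset K$ be an open set containing all $o_e$, and let $N\in\N$ and $\delta>0$. There are $D\in\A$ with $D\subset O$, and $R\in\N$, such that for all $z,z'\in K$:
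\begin{enumerate}
\item distinct elements of $D(z)$ differ by at least $N$;
\item $D(z)$ meets every interval of length $R$;
\item if $\rho(z,z')\ge\delta$, then $D(z)\triangle D(z')$ meets every interval of length $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\beta>0$ such that $O$ contains the $2\beta$-neighbourhood of the compact set $K^0=\{o_e\colon e\in E\}$. Partition $K$ into sets $A_1,\dots,A_p\in\A$ of diameter less than $\delta$. Since $\theta^n$ comes arbitrarily close to the identity for large $n$, we may enlarge $N$ so that $\rho(S^Nz,z)<\beta/p$ for all $z$. Put $L=(2p+1)N$.

Cover $K^0$ by open sets $V_1,\dots,V_s\in\A$ which lie in its $\beta$-neighbourhood and satisfy $V_i\cap S^tV_i=\emptyset$ for $0<t<L$. Define
\[C_1=V_1,\qquad C_{i+1}=C_i\cup\Bigl(V_{i+1}\setminus\bigcup_{|t|<L}S^tC_i\Bigr),\qquad C=C_s.\]
Then $C\in\A$, the visits to $C$ are at least $L$ apart, and $\bigcup_iV_i\subset\bigcup_{|t|<L}S^tC$. The open set $\bigcup_iV_i$ meets every fibre, and the fibres are minimal. By compactness there is $R'$ such that every $C(z)$ meets every interval of length $R'$. Put
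\[D=C\cup\bigcup_{a=1}^pS^{aN}(C\cap A_a),\qquad R=R'+L.\]
Then $D\subset O$. In $D(z)$, an element $t\in C(z)$ is followed by a gap $aN\le pN$, where $S^tz\in A_a$. Every other element is followed by a gap of at least $(p+1)N$. This gives (1) and (2).

Suppose that $D(z)$ and $D(z')$ agree on an interval of length $R$. This interval contains $[t,t+L]$ for some $t\in C(z)$. The gap after $t$ is the same for both points, so $S^tz$ and $S^tz'$ lie in the same $A_a$. Hence $\rho(z,z')<\delta$, which proves (3).
\end{proof}

\subsection{The words and the codes}
Let $\Gamma_1\subset\Gamma_2\subset\cdots$ be finite sets with union $\Gamma$, and put
\begin{align*}
O_k&=\{z\in K\colon|z_\gamma-1|<2^{-k}\text{ for all }\gamma\in\Gamma_k\},\\
H_k&=\{t\in\Z\colon|\gamma^t-1|<2^{-k}\text{ for all }\gamma\in\Gamma_k\}.
\end{align*}
Then $O_k(o_e)=H_k$ for all $e$. The set $H_k$ contains $0$ and arbitrarily large integers. Choose a sequence $(e_k)$ having every point of $E$ as the limit of a subsequence. List all pairs $(j,P)$, with $j\in\N$ and $P\subset\N$ finite, as $(j_k,P_k)_{k\ge2}$, in such a way that $j_k<k$.

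We shall define increasing sequences of integers $\ell_k$, $N_k$, $R_k$, words $w_k$ of length $\ell_k$, and sets $D_k\in\A$ whose visits are at least $\ell_k+N_k$ apart. Write $r_k=\sum_{i\le k}(\ell_i+N_i)$ and $r_0=0$. The following notions make sense as soon as the levels involved have been defined.

An interval of length $\ell_i$ has \emph{level} $i$, and a half-line has level $\infty$. A \emph{packing} is a family of such intervals in which every member of finite level $i$ has distance at least $N_i$ from each other member of level at least $i$. For a packing $\F$, let $\xi(\F)\in\{0,1\}^\Z$ be the sequence which reads $w_i$ on each member of finite level $i$, and $0$ elsewhere.

The \emph{candidates} of level $i$ for $z\in K$ are the intervals $[t,t+\ell_i)$ with $t\in D_i(z)$. They form a packing. Given a packing $\F$, define $\F[z,q]$ as follows. For $i=q,q-1,\dots,1$ in turn, add all candidates of level $i$ which, taken individually, can be added to the current packing. The result is again a packing.

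Call $P\subset\N$ \emph{$j$-admissible} if $P\subset H_j\cap[N_j,\infty)$, $\#(P)\le j$, and distinct elements of $P$ differ by at least $\ell_j+N_j$.

\medskip
We now carry out the induction. Put $R_0=1$, $\ell_1=7$ and $\F_1=\emptyset$. For $k\ge2$, let
\[\E_k=\{[t,t+\ell_{j_k})\colon t\in P_k\}\]
if $P_k$ is $j_k$-admissible, and $\E_k=\emptyset$ otherwise. Choose $\ell_k>r_{k-1}$ so large that
\[\E_k'=\E_k\cup\{(-\infty,-1],\,[\ell_k,\infty)\}\]
is a packing. Let $\F_k$ be the family of finite members of $\E_k'[o_{e_k},k-1]$.

For every $k\ge1$, let $w_k$ be the word $\xi(\F_k)_{[0,\ell_k)}$ with the zeros at the places $1$, $\ell_k-3$ and $\ell_k-2$ changed to ones. Thus $w_k$ begins with $010$ and ends with $0110$. These seven places lie outside the members of $\F_k$, since all $N_i$ will exceed $5$. Put
\[N_k=2^{k+6}\ell_kR_{k-1}.\]
Apply Lemma~\ref{lem:mark} with $O=O_k$, $N=\ell_k+N_k$ and $\delta=1/k$. Call the resulting set $D_k$, and put $R_k=R+\ell_k+R_{k-1}$. This completes the induction.

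\medskip
Let $\La$ be the set of all subwords of the words $w_k$, and let $X$ be the set of sequences all of whose subwords lie in $\La$. Since $j$-admissible singletons exist, every $w_j$ occurs strictly inside a later $w_k$. So $X$ is a non-empty subshift whose language is $\La$. Define
\[\phi_q(z)=\xi(\emptyset[z,q]),\qquad W_q=\{z\in K\colon\phi_q(z)_0=1\}.\]
Then $\phi_q\circ S=T\circ\phi_q$. Whether a candidate of level $i$ is added depends only on the members of higher level within distance $N_i$. So $\phi_q(z)_0$ depends on finitely many conditions $S^tz\in D_i$. Hence $W_q\in\A$, and $\phi_q^{-1}[u]\in\A$ for every word $u$. Finally put
\[c_q=(3q+2)r_q,\qquad\eta_q=18\sum_{i>q}\frac{\ell_i}{N_i}.\]
By the choice of $N_i$, we have $\eta_q\to0$ and
\begin{equation}\label{eq:eta}
\eta_q<\frac1{4R_q}.
\end{equation}

\begin{lem}\label{lem:parse}
\begin{enumerate}
\item For $j<k$, every occurrence of $w_j$ in $w_k$ lies inside a member of $\F_k$.
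\item Every interval of length $R_q$ contains an occurrence of $w_q$ in $\phi_q(z)$.
\item If $\rho(z,z')\ge1/q$, then $\phi_q(z)$ and $\phi_q(z')$ differ in every interval of length $R_q$.
\end{enumerate}
\end{lem}

\begin{proof}
Read $010$ as an opening bracket and $0110$ as a closing bracket. The brackets of $w_k$ consist of an opening one, those of the members of $\F_k$, and a closing one. By induction they are correctly matched, and the first is matched with the last. So an occurrence of $w_j$, in $w_k$ or in $\phi_q(z)$, begins and ends with a matched pair. Every matched pair, except the outermost one of $w_k$, lies inside a single member of the corresponding packing. This proves (1).

It also shows that $w_q$ occurs in $\phi_q(z)$ at the place $t$ if and only if $t\in D_q(z)$, because all candidates of level $q$ belong to $\emptyset[z,q]$. Now (2) and (3) follow from Lemma~\ref{lem:mark}.
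\end{proof}

\begin{lem}\label{lem:local}
For a packing $\G$, the sequences $\xi(\G[z,q])$ and $\phi_q(z)$ agree at all places at distance greater than $r_q$ from the members of $\G$.
\end{lem}

\begin{proof}
Run the two procedures, starting from $\G$ and from $\emptyset$, side by side. We claim that after the levels $q,\dots,i$ have been treated, every interval present in just one of the two packings lies within distance $r_q-r_{i-1}$ of $\bigcup\G$. This holds at the start, with $i=q+1$. If a candidate of level $i$ is added in only one procedure, then it has distance less than $N_i$ from an interval which was present only in the other. All its points are then within $\ell_i+N_i+r_q-r_i=r_q-r_{i-1}$ of $\bigcup\G$. This proves the claim, and the case $i=1$ gives the lemma.
\end{proof}

Given $q$ and $n$, call an interval \emph{large} if its level $i$ is finite, $i>q$ and $N_i\ge n$.

\begin{lem}\label{lem:plain}
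Let $k>q$, and let $I\subset[0,\ell_k)$ be an interval of length at most $n$ which meets no large member of $\F_k$. Then $w_k$ and $\phi_q(o_{e_k})$ differ in at most $\eta_qn/3+c_q$ places of $I$.
\end{lem}

\begin{proof}
Let $\G$ consist of $\E_k'$ and the members of $\F_k$ of level greater than $q$. Then $\E_k'[o_{e_k},k-1]=\G[o_{e_k},q]$. By Lemma~\ref{lem:local}, all differences are within distance $r_q$ of a member of $\G$. This includes the three changed places, which are close to the half-lines.

The members of $\G$ disjoint from $I$ account for at most $2r_q$ places of $I$ in total. The members of level at most $q$ belong to $\E_k$. By admissibility there are at most $q$ of them, and each accounts for at most $3r_q$ places. If a member of level $i>q$ meets $I$, then $N_i<n$. So at most $1+n/N_i\le2n/N_i$ members of this level meet $I$, and each accounts for at most $\ell_i+2r_q\le3\ell_i$ places. The sum is at most $(3q+2)r_q+6n\sum_{i>q}\ell_i/N_i$.
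\end{proof}

\begin{prop}\label{prop:three}
For every $q$ and every $u\in\La$ of length $n$, there are $0\le a\le b\le n$ and $z_1,z_2,z_3\in K$ such that $u$ differs from
\begin{equation}\label{eq:three}
\phi_q(z_1)_{[0,a)}\,\phi_q(z_2)_{[a,b)}\,\phi_q(z_3)_{[b,n)}
\end{equation}
in at most $\eta_qn+3c_q$ places.
\end{prop}

\begin{proof}
Let $k$ be the least index such that $u$ occurs in $w_k$, say on the interval $I$. If $k\le q$, then $n\le c_q$ and there is nothing to prove. Let $k>q$. Two large members of $\F_k$ have distance at least $n$, so $I$ meets at most one of them. If it meets none, apply Lemma~\ref{lem:plain}.

Suppose that $I$ meets a large member $J$, of level $i$. Then $I\setminus J$ consists of at most two intervals, to which Lemma~\ref{lem:plain} applies. By the minimality of $k$ we have $I\not\subset J$. So on $I\cap J$ we read a prefix or a suffix of $w_i$ of length at most $n-1$. The large members of $\F_i$ have distance at least $n$ from both $-1$ and $\ell_i$, so this prefix or suffix meets none of them. Thus Lemma~\ref{lem:plain} applies to it as well, with $i$ in place of $k$. Since $\phi_q$ is equivariant, the three pieces can be written in the form \eqref{eq:three}.
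\end{proof}

\subsection{Minimality, complexity and mixing}

\begin{prop}
$(X,T)$ is minimal.
\end{prop}

\begin{proof}
Fix $q$. By Lemma~\ref{lem:parse}(2), the word \eqref{eq:three} contains at least $n/R_q-3$ disjoint copies of $w_q$. By \eqref{eq:eta}, this exceeds $\eta_qn+3c_q$ for large $n$. So one of the copies survives in $u$. Hence every word of $\La$ occurs in all sufficiently long words of $\La$.
\end{proof}

\begin{prop}
$(X,T)$ has bounded topological complexity with respect to $\{\bar d_n\}$.
\end{prop}

\begin{proof}
Let $\ep>0$ and choose $q$ with $\eta_q<\ep$. Take $\delta$ and $c$ from Lemma~\ref{lem:mean} for the set $W_q$, and let $Z\subset K$ be a finite set whose open $\delta$-balls cover $K$. In \eqref{eq:three}, replace each $z_i$ by a nearby point of $Z$, and round $a$ and $b$ down to multiples of $\lceil\ep n\rceil$. This changes at most $3(\ep n+c)+2\ep n$ places, and at most $\#(Z)^3(1+1/\ep)^2$ words can result.

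So for large $n$, every word of length $n$ in $\La$ is within Hamming distance $7\ep n$ of one of these words. By \eqref{eq:ham}, $X$ is covered by the same number of sets of $\bar d_n$-diameter at most $42\ep+4/n$. The finitely many remaining $n$ are handled by compactness.
\end{proof}

\begin{prop}
If $\Gamma=\{1\}$, then $(X,T)$ is strongly mixing of all orders.
\end{prop}

\begin{proof}
Let $u_1,\dots,u_r\in\La$. By minimality there is $j\ge r$ such that each $u_i$ occurs in $w_j$, say at the place $a_i\in[0,\ell_j)$. Suppose that $t_{i+1}-t_i\ge2\ell_j+N_j$ for all $i$. Since $H_j=\Z$, the set $P=\{t+t_i-a_i\colon1\le i\le r\}$ is $j$-admissible for large $t$. Choose $k$ with $(j_k,P_k)=(j,P)$. Then $w_k$ contains $u_i$ at the place $t+t_i$ for every $i$, so $\bigcap_iT^{-t_i}[u_i]$ meets $X$.
\end{proof}

\subsection{Invariant measures}
Apply Lemma~\ref{lem:local} to the packing of all candidates of level $k$. It shows that $\phi_k(z)$ and $\phi_{k-1}(z)$ differ on a set of upper density at most $3\ell_k/N_k$. Hence $\nu(W_k\triangle W_{k-1})\le3\ell_k/N_k$ for all $\nu\in M(K,S)$. Define
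\[W=\liminf_kW_k,\qquad\phi(z)=(\mathbf 1_W(S^tz))_{t\in\Z}.\]
Then $\phi$ is Borel and equivariant. For every $\nu\in M(K,S)$ and every word $u$,
\begin{equation}\label{eq:close}
\nu(W\triangle W_q)\le\eta_q,\qquad\bigl|\nu(\phi^{-1}[u])-\nu(\phi_q^{-1}[u])\bigr|\le|u|\eta_q.
\end{equation}
As $\phi_q^{-1}[u]\in\A$, we have $\nu_i(\phi_q^{-1}[u])\to\nu(\phi_q^{-1}[u])$ whenever probability measures $\nu_i$ converge to an invariant measure $\nu$. By \eqref{eq:close}, $\phi_*$ is therefore continuous on $M(K,S)$.

\begin{prop}
The map $\phi$ satisfies assertion (2) of Theorem~\ref{thm:real}.
\end{prop}

\begin{proof}
\textbf{Step 1}: \emph{$\phi_*\nu$ is carried by $X$.} It suffices to treat $\nu=m_e$. Choose a subsequence along which $e_k\to e$. Every limit point of $\frac1{\ell_k}\sum_{0\le t<\ell_k}\delta_{S^to_{e_k}}$ along it is invariant and carried by $K_e$. So these measures converge to $m_e$.

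Let $u\notin\La$ and fix $q<k$. For $n=\ell_k$ no member of $\F_k$ is large, so Lemma~\ref{lem:plain} applies to $I=[0,\ell_k)$. As $u$ does not occur in $w_k$, at most $|u|(\eta_q\ell_k+c_q+1)$ occurrences of $u$ in $\phi_q(o_{e_k})$ start in $I$. In the limit, $m_e(\phi_q^{-1}[u])\le|u|\eta_q$. Letting $q\to\infty$ in \eqref{eq:close} gives $m_e(\phi^{-1}[u])=0$.

\medskip
\noindent\textbf{Step 2}: \emph{$\phi_*$ is onto.} Let $\mu\in\Me(X,T)$, let $x$ be generic for $\mu$, and fix $q$. Apply Proposition~\ref{prop:three} to $x_{[0,n)}$, and form the measures
\[\frac1n\Bigl(\sum_{0\le t<a}\delta_{S^tz_1}+\sum_{a\le t<b}\delta_{S^tz_2}+\sum_{b\le t<n}\delta_{S^tz_3}\Bigr).\]
Any limit point $\nu_q$ as $n\to\infty$ is invariant. Comparing the frequencies of a word $u$, we get $|\mu([u])-\nu_q(\phi_q^{-1}[u])|\le|u|\eta_q$. By \eqref{eq:close}, $\phi_*\nu_q\to\mu$. The image of $\phi_*$ is compact and convex, and we have just seen that it contains all ergodic measures. So it is $M(X,T)$.

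\medskip
\noindent\textbf{Step 3}: \emph{$\phi$ is injective on a set of full measure.} Let $K'$ be the set of $z\in K$ such that, for every $q$, the set $\{t\ge0\colon\phi(z)_t\ne\phi_q(z)_t\}$ has upper density at most $\eta_q$. It is invariant and Borel. By \eqref{eq:close} and the ergodic theorem it has full measure for every $m_e$, and hence for every invariant measure.

Let $z,z'\in K'$ be distinct, and choose $q$ with $\rho(z,z')\ge1/q$. By Lemma~\ref{lem:parse}(3), $\phi_q(z)$ and $\phi_q(z')$ differ on a set of lower density at least $1/R_q$. This exceeds $2\eta_q$ by \eqref{eq:eta}, so $\phi(z)\ne\phi(z')$.

Thus $\phi|_{K'}$ has a Borel image and a Borel inverse. It follows that $\phi$ is an isomorphism for every invariant measure, and that $\phi_*$ is injective. Being a continuous affine bijection between compact sets, $\phi_*$ is an affine homeomorphism.
\end{proof}

In particular, the minimal system $X$ carries a non-atomic measure, so it has no periodic points.

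\subsection{Continuous eigenvalues}

\begin{prop}
The group of continuous eigenvalues of $(X,T)$ is $\Gamma$.
\end{prop}

\begin{proof}
Every member of level $i$ of $\F_k$ starts at a place in $H_i$. This holds by admissibility for the members of $\E_k$, and by $D_i\subset O_i$ for the others. Let $\gamma\in\Gamma_j$. Lemma~\ref{lem:parse}(1) and induction on $k$ show that if $w_j$ occurs in $w_k$ at the place $t$, then
\[|\gamma^t-1|\le\sum_{j\le i<k}2^{-i}<2^{1-j}.\]
So $|\gamma^n-1|<2^{2-j}$ whenever two occurrences of $w_j$ in a point of $X$ are $n$ apart.

Fix $x\in X$ and $\gamma\in\Gamma$, and define $f(T^nx)=\gamma^n$ for $n\in\Z$. For large $j$, finitely many translates of $[w_j]$ cover $X$, and $f$ oscillates by at most $2^{2-j}$ on each of them. Hence $f$ is uniformly continuous, and it extends to a continuous eigenfunction with eigenvalue $\gamma$.

Conversely, let $\lambda$ be a continuous eigenvalue. Its eigenfunction has constant modulus and is almost constant on a small cylinder. So there is $j\ge2$ such that $|\lambda^n-1|<1/2$ whenever two occurrences of $w_j$ are $n$ apart. Suppose that $\lambda\notin\Gamma$. Then some character $g$ of $\langle\lambda,\Gamma_j\rangle$ is trivial on $\Gamma_j$ and has $g(\lambda)\ne1$. Passing to a power, we may assume that $|g(\lambda)-1|>1$. By Kronecker's theorem, there are arbitrarily large $t'\in H_j$ with $|\lambda^{t'}-1|>1$, and arbitrarily large $t\in H_j$ with $|\lambda^t-1|<1/2$. Choose them so that $\{t,t'\}$ is $j$-admissible. Then some $w_k$ contains $w_j$ at both places $t$ and $t'$, although $|\lambda^{t'-t}-1|>1/2$. This is a contradiction.
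\end{proof}

This completes the proof of Theorem~\ref{thm:real}.

\end{document}
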